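\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of linear inviscid damping]{A Short Proof of Linear Inviscid Damping for Monotone Shear Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of Zillinger's theorem on Sobolev stability, optimal inviscid damping and scattering for the 2D Euler equations linearized at a monotone shear flow. One argument covers the infinite and the finite periodic channel and all Sobolev orders in that theorem. It combines a space-time bound for free transport, an elliptic estimate at fixed time and Gronwall's inequality. It uses neither weighted energies nor spectral theory.
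\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we revisit the long-time behavior of the linearized Euler equations
\begin{align}
\label{eq:LE}
\p_t\omega+U(y)\p_x\omega=U''(y)\,v_2,\qquad v=(-\p_y\phi,\p_x\phi),\qquad \Delta\phi=\omega,
\end{align}
where $U$ is strictly monotone. The domain is $\T_L\times J$ with $\T_L=\R/L\Z$. Either $J=\R$ (the \emph{infinite channel}), or $J=[0,1]$ and $v_2=0$ on the walls (the \emph{finite channel}).

\subsection{Motivation and literature}

For Couette flow, $U(y)=y$, equation \eqref{eq:LE} is free transport. For regular data, $v$ approaches its $x$-average $\jb{v}_x$ at the rate $t^{-1}$ and $v_2$ decays like $t^{-2}$, see \cite{Orr,LZ}. For other flows the same rates follow from a uniform $H^2$ bound on the \emph{scattered vorticity}
\begin{align*}
W(t,x,y):=\omega(t,x+tU(y),y).
\end{align*}
This bound is the difficult step, especially in the presence of walls. The following works are closest to ours.
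\begin{itemize}
\item Zillinger \cite{Z1} proves the bound when $LU''$ is small. He uses energies with a decreasing Fourier weight, in the spirit of \cite{Al}. In the finite channel he computes the Dirichlet problem in a Fourier basis, adds a two-parameter weight for the boundary terms, and treats $L^2$, $H^1$ and $H^2$ in turn. Fractional orders are studied in \cite{Z2}.
\item A shorter version of this argument, by a hierarchy of Lyapunov functionals, is given in \cite{Z3}; see also \cite{LZZ}. In the finite channel, \cite{Z3} still relies on the basis computation and the additional weight of \cite{Z1}. For a viscous problem in a channel, \cite{BHIW} replaces the Fourier weight by a singular integral operator.
\item Wei, Zhang and Zhao \cite{WZZhao} obtain the optimal rates in the finite channel through the Rayleigh equation. They need only a spectral condition on $U$, and no boundary condition on the data. Jia \cite{Jia} gives a more elementary spectral proof. Mixing layers are treated by the conjugate operator method in \cite{GNRS}.
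\item Wei, Zhang and Zhu \cite[Section 2]{WZZhu} give the simplest proof of the finite channel rates that we know of, again under a spectral condition. From a limiting absorption principle they derive two space-time estimates for the forced linearized equation, one in the interior and one for the wall values of $\p_y\phi$. They then commute the equation with the vector field $\frac{1}{U'}\p_y+t\p_x$.
\end{itemize}

\subsection{Strategy and main results}

Throughout, we assume that $c\le |U'|\le c^{-1}$ for some $c\in(0,1]$, and write
\begin{align*}
I:=U(J),\qquad f:=U''\circ U^{-1},\qquad g:=U'\circ U^{-1}.
\end{align*}
In the infinite channel we also fix an arbitrary upper bound $L_0$ for $L$. The symbol $C_0$ denotes constants that depend only on $c$ and, in the infinite channel, on $L_0$. Constants $C$, and those implicit in $\lesssim$, may in addition depend on the Sobolev order $s$ and on $\|f\|_{W^{s+1,\infty}}$. Both kinds may change from line to line.

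\begin{thm}[Sobolev stability]
\label{thm:stab}
There is $\epsilon>0$, depending only on $c$ and, in the infinite channel, on $L_0$, with the following property. Let $s\in\N_0$, $f\in W^{s+1,\infty}(I)$ and
\begin{align}
\label{eq:small}
L\|f\|_{W^{1,\infty}}\le\epsilon.
\end{align}
Let $m\in\R$ and $\omega_0\in H^m_xH^s_y$. In the finite channel, assume that $s\le2$, and that $\omega_0|_{y=0,1}=0$ if $s=2$. Then the solution of \eqref{eq:LE} with initial datum $\omega_0$ satisfies
\begin{align*}
\|W(t)\|_{H^m_xH^s_y}\lesssim\|\omega_0\|_{H^m_xH^s_y}\qquad\text{for all }t\in\R.
\end{align*}
\end{thm}

\begin{thm}[Linear inviscid damping]
\label{thm:main}
Let the assumptions of Theorem \ref{thm:stab} hold with $s=2$ and $m=0$, and put $\omega_{\ne}:=\omega_0-\jb{\omega_0}_x$. Then $\jb{v}_x=(v^\infty(y),0)$ is independent of time, and there are $W^{\pm\infty}\in L^2_xH^2_y$ such that, for $\pm t>0$,
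\begin{align*}
\tag{Stability}
\|W(t)\|_{L^2_xH^2_y}&\lesssim\|\omega_0\|_{L^2_xH^2_y},\\
\tag{Damping}
\|v(t)-(v^\infty,0)\|_{L^2}&\lesssim|t|^{-1}\|\omega_{\ne}\|_{\dot H^{-1}_xH^1_y},\\
\|v_2(t)\|_{L^2}&\lesssim|t|^{-2}\|\omega_{\ne}\|_{\dot H^{-1}_xH^2_y},\\
\tag{Scattering}
\|W(t)-W^{\pm\infty}\|_{L^2}&\lesssim|t|^{-1}\|\omega_{\ne}\|_{\dot H^{-1}_xH^2_y}.
\end{align*}
\end{thm}

\begin{cor}[$L^2$ scattering]
\label{cor:L2}
For $U$ and $L$ as in Theorem \ref{thm:main} and every $\omega_0\in L^2$, the limits of $W(t)$ as $t\to\pm\infty$ exist in $L^2$.
\end{cor}

These statements contain Theorems 1.1, 1.2 and 6.1 and Corollary 6.1 of \cite{Z1}, in the numbering of the arXiv version.\footnote{The definition of $W$ is printed there with $x-tU(y)$. The equations studied there correspond to the sign used here.} That smallness is needed only in $W^{1,\infty}$ is known, see \cite{Z3}. The dependence of the threshold on $L_0$ is left implicit in \cite{Z1}. We show in Appendix \ref{sec:app} that it cannot be removed.

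Our contribution is the proof, which rests on two observations.
\begin{enumerate}
\item \emph{Free transport does not see the walls.} It is an ordinary differential equation for each $y$. A space-time estimate on the line therefore passes to an interval by extension and restriction, for sources with arbitrary boundary values.
\item \emph{Errors of size $t^{-1}$ are harmless.} At fixed time, all commutators and boundary terms are $O(t^{-1})\|W(t)\|_{H^s}$, by integration by parts. This rate is not integrable, but the space-time estimate involves only the \emph{square} of the source. Hence Gronwall's inequality applies.
\end{enumerate}
The first observation removes the basis computations. The second removes the additional weight and the hierarchy of energies of \cite{Z1,Z3}, as well as the space-time estimate on the walls of \cite{WZZhu}. The rate $t^{-2}$ follows from the same elliptic estimate as stability does, so it needs no separate duality argument. We avoid the resolvent because of \eqref{eq:small}, and we do not recover the results of \cite{WZZhao,WZZhu} for large $LU''$ or the rate $t^{-2}$ for data that do not vanish on the walls.

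Several ingredients are taken from earlier work. The variable $z=U(y)$ and the computation of wall values by testing with a homogeneous solution are as in \cite{Z1}. The use of a forced space-time estimate together with the vector field is due to \cite{WZZhu}, whose Lemmas 2.2 and 2.3 contain the unforced part and the $L^2$ part of our Lemma \ref{lem:transport}. Our proof of that lemma integrates along characteristics in frequency, as is done for averaging lemmas in \cite{BD}. Absorbing a small perturbation into such an estimate goes back to Kato \cite{Kato}, and trading regularity for decay by integration by parts is the method of \cite{LZ}. No result of these papers is used without proof.

\subsection{Outline of the article}

\begin{itemize}
\item Section \ref{sec:couette} contains the estimate for free transport.
\item In Section \ref{sec:damping}, we estimate the stream function at a fixed time.
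\item In Section \ref{sec:stab}, we combine the two estimates to prove Theorem \ref{thm:stab}.
\item In Section \ref{sec:final}, we deduce Theorem \ref{thm:main} and Corollary \ref{cor:L2}.
\end{itemize}

\section{Couette flow with a source term}
\label{sec:couette}

The interval $I$ is either $\R$, or $[a,b]$ with $c\le b-a\le c^{-1}$. We denote its variable by $z$, the derivative $\p_z$ by a prime, and the norm of $L^2(I)$ by $\|\cdot\|$. For a parameter $\kappa\ge1$, we equip $H^1(I)$ and $H^{-1}(I)$ with the norms
\begin{align*}
\|u\|_+^2:=\|u'\|^2+\kappa^2\|u\|^2,\qquad
\|u\|_-:=\sup\big\{|\langle u,h\rangle|:\ h\in H^1_0(I),\ \|h\|_+\le1\big\}.
\end{align*}
No constant below depends on $\kappa$.

\begin{lem}[Free transport]
\label{lem:transport}
Let $\p_\tau u+izu=F$ on $[0,T]\times I$, with $u(0)\in L^2(I)$ and $F\in L^2(0,T;H^1(I))$. Then
\begin{align*}
\|u(T)\|^2+\kappa\int_0^T\|u\|_-^2\,d\tau\le C_0\Big(\|u(0)\|^2+\frac1\kappa\int_0^T\|F\|_+^2\,d\tau\Big).
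\end{align*}
\end{lem}

\begin{proof}
First let $I=\R$. We integrate $\p_\tau(e^{i\tau z}u)=e^{i\tau z}F$ in time and take the unitary Fourier transform in $z$. For $0\le\tau\le T$ this gives
\begin{align*}
|\hat u(\tau,\xi-\tau)|\le M(\xi):=|\hat u(0,\xi)|+\int_0^T|\hat F(\sigma,\xi-\sigma)|\,d\sigma.
\end{align*}
Since $\int_\R(\kappa^2+(\xi-\tau)^2)^{-1}d\tau=\pi/\kappa$, we obtain
\begin{align*}
\|u(T)\|\le\|M\|,\qquad
\int_0^T\|u\|_-^2\,d\tau=\int_0^T\!\!\int_\R\frac{|\hat u(\tau,\xi-\tau)|^2}{\kappa^2+(\xi-\tau)^2}\,d\xi\,d\tau\le\frac\pi\kappa\|M\|^2.
\end{align*}
The Cauchy--Schwarz inequality in $\sigma$, with the same weight, gives
\begin{align*}
\|M\|^2\le2\|u(0)\|^2+\frac{2\pi}\kappa\int_0^T\|F\|_+^2\,d\sigma.
\end{align*}

If $I=[a,b]$, extend $u(0)$ by zero, and extend $F$ by even reflection at $a$ and $b$ followed by a fixed cutoff. The latter extension is bounded in $L^2$ and in $H^1$, hence in $\|\cdot\|_+$ uniformly in $\kappa\ge1$. The solution on $\R$ with the extended data restricts to $u$. Restriction increases neither $\|\cdot\|$ nor $\|\cdot\|_-$, because $H^1_0(I)\subset H^1(\R)$.
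\end{proof}

We will also use the vector field
\begin{align*}
X:=\p_z+i\tau=e^{-i\tau z}\,\p_z\,e^{i\tau z}.
\end{align*}
It commutes with $\p_\tau+iz$ and with $\p_z$, and $X(hu)=h'u+hXu$. Since $i\tau u=Xu-u'$, and since $\|u\|_-\le\|u\|$ and $\|u'\|_-\le\|u\|$, we have
\begin{align}
\label{eq:mix}
(1+|\tau|)\|u\|_-\le2\|u\|+\|Xu\|\qquad\text{for }u\in H^1(I).
\end{align}

\section{Damping under regularity assumptions}
\label{sec:damping}

Let $f\in W^{s+1,\infty}$. The reflection $x\mapsto-x$ replaces $U$ by $-U$, so we may assume that $g>0$. By the chain rule $g'=f/g$, and therefore $g,1/g\in W^{s+2,\infty}$.

The $x$-averages of $\omega$ and $v$ are conserved, and $\jb{v_2}_x=0$. It thus suffices to study the Fourier coefficients $\omega_k,\phi_k$ for $k\in\frac{2\pi}L\Z\setminus\{0\}$. We fix $k$, write $\jb{r}:=(1+r^2)^{1/2}$, and set
\begin{align*}
\kappa:=\jb{k},\quad \tau:=kt,\quad z:=U(y),\quad
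q(\tau,z):=\frac{\omega_k(t,y)}{U'(y)},\quad \psi(\tau,z):=\phi_k(t,y).
\end{align*}
As $\p_y=g\p_z$, equation \eqref{eq:LE} becomes
\begin{align}
\label{eq:q}
\p_\tau q+izq&=ig'\psi,\\
\label{eq:psi}
E\psi:=(g\psi')'-\frac{k^2}g\psi&=q,\qquad\psi\in H^1_0(I).
\end{align}
The function $w:=e^{i\tau z}q$ is $W_k/U'$ in the new variables. Thus $\|w\|_{H^s(I)}$ and $\|W_k\|_{H^s(J)}$ are comparable, uniformly in $k$ and $t$, and
\begin{align}
\label{eq:Xq}
\|X^jq\|=\|\p_z^jw\|.
\end{align}

For $h\in H^1_0(I)$ we have $-\langle Eh,h\rangle\ge c(\|h'\|^2+k^2\|h\|^2)\ge C_0^{-1}\|h\|_+^2$. The last step uses Poincar\'e's inequality in the finite channel and $|k|\ge2\pi/L_0$ in the infinite channel. Hence
\begin{align}
\label{eq:coercive}
\|h\|_+\le C_0\|Eh\|_-\qquad\text{for }h\in H^1_0(I).
\end{align}
By the Lax--Milgram lemma, \eqref{eq:psi} has a unique solution $\psi=E^{-1}q$. Solving the equation for $\psi''$ shows that $E^{-1}$ is bounded from $H^s$ to $H^{s+2}$ for each $k$.

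We call $w\in H^s(I)$ \emph{admissible} if $I=\R$, or if $s\le1$, or if $s=2$ and $w|_{\p I}=0$. In the rest of this section, $\tau\in\R$ is fixed, $w$ is any admissible function, $q=e^{-i\tau z}w$ and $\psi=E^{-1}q$. Neither \eqref{eq:q} nor \eqref{eq:small} is used.

\begin{lem}[Wall values]
\label{lem:wall}
If $I=[a,b]$ and $0\le j\le s$, then $|X^j\psi|\lesssim\jb{\tau}^{-1}\|w\|_{H^s}$ on $\p I$.
\end{lem}

\begin{lem}[Stream function estimate]
\label{lem:elliptic}
Let $\delta:=\kappa^{1/2}\jb{\tau}^{-1}\|w\|_{H^s}$. Then
\begin{align}
\label{eq:top}
\|X^j\psi\|_+&\le C_0\|X^jq\|_-+C\delta&&\text{for }0\le j\le s,\\
\label{eq:low}
\|X^j\psi\|_+&\le C\delta&&\text{for }0\le j<s.
\end{align}
\end{lem}

We first read off the damping rates and then prove the two lemmas.

\begin{thm}[Conditional damping]
\label{thm:damping}
If $s=2$ and $\tau\neq0$, then
\begin{align*}
\|\psi\|_+\lesssim|\tau|^{-1}\|w\|_{H^1},\qquad\|\psi\|\lesssim|\tau|^{-2}\|w\|_{H^2}.
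\end{align*}
\end{thm}

\begin{proof}
The first bound follows from \eqref{eq:coercive}, \eqref{eq:mix} and \eqref{eq:Xq}. For the second, we use $i\tau\psi=X\psi-\psi'$, then \eqref{eq:low} with $j=1$ and the first bound:
\[
|\tau|\|\psi\|\le\kappa^{-1}\|X\psi\|_++\|\psi\|_+\lesssim|\tau|^{-1}\|w\|_{H^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wall}]
Since $\psi=0$ on $\p I$, we may assume that $j\in\{1,2\}$. We treat the endpoint $a=U(0)$; for $b$, replace $y$ by $1-y$ in the definition of $P$ below.

The function $P(y):=\sinh(k(1-y))/\sinh k$ is convex and decreases from $1$ to $0$ on $[0,1]$. Therefore $\int_0^1|P'|\,dy=1$ and $\int_0^1y|P''|\,dy=1+P'(1)\le1$. Consequently $p:=P\circ U^{-1}$ satisfies $Ep=0$, $p(a)=1$, $p(b)=0$ and, uniformly in $k$,
\begin{align*}
\|p\|_{L^\infty}+\|p'\|_{L^1}+\|(z-a)p''\|_{L^1}\lesssim1.
\end{align*}
By the product rule and the embedding $H^1\subset L^\infty$, it follows that $\|pw\|_{W^{j,1}}\lesssim\|w\|_{H^j}$. For $j=2$, the term $p''w$ is estimated by means of $|w(z)|\le(z-a)\|w'\|_{L^\infty}$.

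Testing \eqref{eq:psi} with $p$ gives
\begin{align*}
g(a)\psi'(a)=-\int_a^be^{-i\tau z}\,p\,w\,dz.
\end{align*}
If $|\tau|\ge1$, we integrate by parts $j$ times. For $j=2$ the first integration produces no boundary term, since $w|_{\p I}=0$. Thus, for all $\tau$,
\begin{align*}
|\psi'(a)|\lesssim\jb{\tau}^{-j}\|pw\|_{W^{j,1}}\lesssim\jb{\tau}^{-j}\|w\|_{H^j}.
\end{align*}
For $j=1$ this is the claim, because $X\psi(a)=\psi'(a)$. For $j=2$ we have $q(a)=\psi(a)=0$, so \eqref{eq:psi} gives $(g\psi')'(a)=0$. The claim then follows from
\[
X^2\psi(a)=\psi''(a)+2i\tau\psi'(a)=\Big(2i\tau-\frac{g'(a)}{g(a)}\Big)\psi'(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elliptic}]
For $0\le l\le s$, let $E_lh:=(g^{(l)}h')'-k^2(1/g)^{(l)}h$, so that $E_0=E$. By the definition of the norms, $\|E_lh\|_-\lesssim\|h\|_+$ for all $h\in H^1(I)$. Moreover,
\begin{align}
\label{eq:dirichlet}
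\|h\|_+\le C_0\|Eh\|_-+C\kappa^{1/2}\max_{\p I}|h|\qquad\text{for }h\in H^1(I),
\end{align}
where the last term is absent if $I=\R$. To see this, apply \eqref{eq:coercive} to $h-h_\p$. Here $h_\p$ equals $h$ at each endpoint, decays linearly to zero over a distance $c/(2\kappa)$ and vanishes elsewhere, so that $\|h_\p\|_+\lesssim\kappa^{1/2}\max_{\p I}|h|$.

Applying $X^j$ to \eqref{eq:psi} and using the Leibniz rule, we find
\begin{align*}
EX^j\psi=X^jq-\sum_{l=1}^j\binom jlE_lX^{j-l}\psi.
\end{align*}
Hence, by \eqref{eq:dirichlet} and Lemma \ref{lem:wall},
\begin{align*}
\|X^j\psi\|_+\le C_0\|X^jq\|_-+C\sum_{l<j}\|X^l\psi\|_++C\delta.
\end{align*}
For $j<s$ we have $\|X^jq\|_-\lesssim\delta$ by \eqref{eq:mix} and \eqref{eq:Xq}. Both claims now follow by induction on $j$.
\end{proof}

\section{Asymptotic stability for both channels}
\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
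It suffices to show that $\|w(\tau)\|_{H^s}\lesssim\|w(0)\|_{H^s}$, uniformly in $k\ne0$ and $\tau$. The theorem then follows by squaring, multiplying by $\jb{k}^{2m}$ and summing over $k$. As $\overline{q(-\tau)}$ also solves \eqref{eq:q}--\eqref{eq:psi}, we only consider $\tau\ge0$.

By \eqref{eq:q}, $w$ solves
\begin{align*}
\p_\tau w=ig'e^{i\tau z}E^{-1}(e^{-i\tau z}w).
\end{align*}
This is a linear differential equation in $H^s(I)$ whose coefficient is a strongly continuous family of bounded operators. It thus has a unique solution $w\in C^1(\R;H^s)$, and all quantities below are finite. The right-hand side vanishes on $\p I$, so $w(\tau)$ is admissible for all $\tau$.

Let $0\le j\le s$ and $u:=X^jq$. Then
\begin{align*}
\p_\tau u+izu=F:=ig'X^j\psi+i\sum_{l=1}^j\binom jlg^{(l+1)}X^{j-l}\psi.
\end{align*}
Multiplication by $h\in W^{1,\infty}$ has norm at most $\|h\|_{L^\infty}+\kappa^{-1}\|h'\|_{L^\infty}$ with respect to $\|\cdot\|_+$. For $h=g'$ we use that $g'=f/g$, that $g''=f'/g-f^2/g^3$, and that $\|f\|_{W^{1,\infty}}\le\epsilon/L\le\epsilon\kappa$. If $\epsilon\le1$, this norm is therefore at most $3c^{-3}\epsilon\kappa$. We apply \eqref{eq:top} to the first term of $F$ and \eqref{eq:low} to the others, and obtain
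\begin{align*}
\|F\|_+\le C_0\,\epsilon\kappa\|u\|_-+C\kappa^{1/2}\jb{\tau}^{-1}\|w\|_{H^s}.
\end{align*}
Lemma \ref{lem:transport} now gives
\begin{align*}
\|u(T)\|^2+\kappa\int_0^T\|u\|_-^2\,d\tau
\le C_0\|u(0)\|^2+C_0\epsilon^2\kappa\int_0^T\|u\|_-^2\,d\tau+C\int_0^T\frac{\|w\|_{H^s}^2}{1+\tau^2}\,d\tau.
\end{align*}
We fix $\epsilon\le1$ with $C_0\epsilon^2\le1$; this choice does not depend on $s$. The middle term on the right is then absorbed by the left-hand side. Summing over $j$ and recalling \eqref{eq:Xq}, we arrive at
\begin{align*}
\|w(T)\|_{H^s}^2\le C_0\|w(0)\|_{H^s}^2+C\int_0^T\frac{\|w(\tau)\|_{H^s}^2}{1+\tau^2}\,d\tau.
\end{align*}
By Gronwall's inequality, $\|w(T)\|_{H^s}^2\le C_0e^{C\pi/2}\|w(0)\|_{H^s}^2$ for all $T\ge0$.
\end{proof}

\begin{rem}
The conditions $s\le2$ and $\omega_0|_{y=0,1}=0$ enter only through Lemma \ref{lem:wall}. In general, stability fails for $s=3$, and for $s=2$ without the boundary condition; see \cite[Appendix B]{Z1} and \cite{Z2}.
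\end{rem}

\section{Linear inviscid damping and scattering}
\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Stability is Theorem \ref{thm:stab}. For $k\ne0$, the $k$-th Fourier coefficient of $v$ is $(-g\psi',ik\psi)$ in the variable $z$. We combine Theorem \ref{thm:damping} with the bounds of Section \ref{sec:stab} for $s=1$ and $s=2$. Since $\tau=kt$, this gives
\begin{align*}
\|g\psi'\|+\|k\psi\|\lesssim\frac{\|w(0)\|_{H^1}}{|k||t|},\qquad
\|k\psi\|\lesssim\frac{\|w(0)\|_{H^2}}{|k|\,t^2}.
\end{align*}
Squaring and summing over $k\neq0$ yields both damping estimates.

By \eqref{eq:LE}, $\p_tW(t,x,y)=U''(y)\,v_2(t,x+tU(y),y)$. Hence
\begin{align*}
\|\p_tW(t)\|_{L^2}\le\|f\|_{L^\infty}\|v_2(t)\|_{L^2}\lesssim t^{-2}\|\omega_{\ne}\|_{\dot H^{-1}_xH^2_y}.
\end{align*}
Integration from $t$ to $\pm\infty$ gives the limits $W^{\pm\infty}$ and the rate of convergence. The limits belong to $L^2_xH^2_y$, since $W(t)$ is bounded in this Hilbert space.
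\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
The linear maps $\omega_0\mapsto W(t)$ are uniformly bounded on $L^2$, by Theorem \ref{thm:stab} with $s=m=0$. By Theorem \ref{thm:main}, they converge as $t\to\pm\infty$ on smooth functions with compact support in the open channel. These functions are dense in $L^2$.
\end{proof}

\appendix

\section{The smallness condition for long periods}
\label{sec:app}

This appendix is not needed for the proofs above. We show that, in the infinite channel, Theorem \ref{thm:main} is false with a threshold independent of $L$, even if smallness is imposed on $L\|f\|_{W^{3,\infty}}$.

Fix an even function $\theta\in C_c^\infty((-\frac12,\frac12))$ with $0\le\theta\le1$ and $\theta=1$ on $[-\frac14,\frac14]$. For $0<\alpha<1$, define $U$ by
\begin{align*}
U(0)=0,\qquad U'(0)=1,\qquad U''(y)=-\alpha\,\theta(\alpha y)\tanh y.
\end{align*}
Then $\frac12\le U'\le1$ and $\|f\|_{W^{3,\infty}}\le K\alpha$, with $K$ independent of $\alpha$. The potential $V:=-U''/U$ is smooth, even, nonnegative and compactly supported, and $V(y)\ge\alpha/(2y)$ for $1\le y\le1/(4\alpha)$.

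Given $N\ge4$, let $\mu:=N\alpha$ and $h(y):=\sqrt\mu\,e^{-\mu|y|}$, so that $\|h\|_{L^2}=1$. If $\alpha$ is small enough in terms of $N$, then
\begin{align*}
\int_\R|h'|^2-Vh^2\,dy\le\mu^2-e^{-2}\alpha\mu\log\frac1\mu\le-\mu^2.
\end{align*}
The essential spectrum of $-\p_y^2-V$ is $[0,\infty)$. This operator therefore has an eigenvalue $-k^2$ with $k\ge N\alpha$, and a smooth, exponentially decaying eigenfunction $\varphi$. The stream function $\phi:=\varphi(y)\cos(kx)$ satisfies $U\Delta\phi=U''\phi$. It thus defines a stationary solution of \eqref{eq:LE} with period $L=2\pi/k$ and $v_2\not\equiv0$. On the other hand, $L\|f\|_{W^{3,\infty}}\le2\pi K/N$, and $N$ is arbitrary.

\end{document}
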